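\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\h}{\mathbb H}
\newcommand{\pain}{\partial_{\infty}}
\DeclareMathOperator{\Hess}{Hess}
\let\leq=\leqslant
\let\geq=\geqslant

\begin{document}

\title[Chords and symmetry]{Chords and Symmetry for\\ Minimal Hypersurfaces in $\h^n\times\R$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, the same in every dimension, of the theorem of Nelli, Sa Earp and Toubiana that characterizes the catenoids of $\h^n\times\R$ by their two ends. We also derive their maximum principle in a vertical halfspace from one explicit function.
\end{abstract}

\maketitle

\section{Introduction}

This article gives simpler proofs of two results in which the asymptotic boundary of a minimal hypersurface of $\h^n\times\R$, $n\geq2$, controls the whole hypersurface.

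The model for the first one is a theorem of R. Schoen \cite{Schoen}. {\it A complete connected minimal hypersurface immersed in Euclidean space, regular at infinity and with two ends, is a catenoid.} G. Levitt and H. Rosenberg \cite{LR} found a counterpart in hyperbolic space. In $\h^n\times\R$, B. Nelli, R. Sa Earp and E. Toubiana \cite[Theorems 2.1 and 4.2]{NST} reached the same conclusion when the two ends are vertical graphs asymptotic to horizontal copies of $\pain\h^n$.

Their proof uses Alexandrov reflection \cite{Alexandrov} twice. Reflection in horizontal slices shows that the hypersurface is a symmetric bigraph and, by an argument of Schoen, that it is embedded. The regions it bounds and the components of its middle section are then analyzed, in order to run a second reflection in vertical hyperplanes. For $n\geq3$ one needs, in addition, an inductive characterization of spheres and a comparison with a catenoid. The extension to higher order mean curvatures by M. F. Elbert, B. Nelli and W. Santos \cite{ENS} follows the same plan, and we know of no other proof.

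\smallskip

Our first purpose is to prove this result (Theorem \ref{T.catenoid}) in a single step. We look at all the chords of the hypersurface in a fixed horizontal direction, and at the positions of their midpoints along that direction. If there were no hyperplane of symmetry across this direction, these positions would form an open subset of $\R$ with a largest element (Lemma \ref{L.symmetry}). Chords make sense for any immersion, and no hypersurface has to be kept on one side of another during a motion. So the reflection in slices, the preliminary proof of embeddedness and the topological analysis all disappear. The axis is then located by a circumcenter, which replaces the induction and the comparison with a catenoid.

Several ingredients come from earlier work. The interior and boundary maximum principles play the roles that Alexandrov gave them. For embedded surfaces, the midpoint of the first chord on each line is the {\em Alexandrov function} of N. Korevaar, R. Kusner and B. Solomon \cite{KKS}. A supremum over the midpoints of all vertical chords occurs in a recent paper of Y. Bi \cite{Bi} on surfaces in $\R^3$, where it is estimated by Schoen's reflection theorem. Comparing an end with its mirror image as vertical graphs is the idea of Claim 1 in the proof of \cite[Theorem 2.1]{NST}, and is familiar from exterior problems, see W. Reichel \cite{Reichel}.

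\smallskip

Our second purpose is to prove the maximum principle in a vertical halfspace of \cite[Theorems 3.1 and 4.4]{NST} (Theorem \ref{T.halfspace}). The original proof slides a family of translation invariant minimal hypersurfaces. We only compute one Laplacian at one point. The two sections below are independent, and neither uses any result of \cite{NST}.

\section{Uniqueness of the catenoid in $\h^n\times\R$}

We write $t$ for the height function. A {\em vertical hyperplane} is the product of $\R$ with a totally geodesic hyperplane of $\h^n$. Let $r$ be the distance to a point of $\h^n$ and let $a>0$. The equation
\begin{equation}\label{E.catenoid}
|t|=\int_a^r\frac{\sinh^{n-1}a}{\sqrt{\sinh^{2n-2}\sigma-\sinh^{2n-2}a}}\,d\sigma,\qquad r\geq a,
\end{equation}
defines a complete embedded minimal hypersurface \cite{NR,BSE}. Its vertical translates are called {\em catenoids}.

We use two classical facts.

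\smallskip

\noindent{\em Maximum principle} \cite[Lemma 3.4 and Theorem 3.5]{GT}. If two minimal hypersurfaces are graphs in the same coordinates, the difference $w$ of the two functions solves a linear elliptic equation. Hence $w$ either changes sign or vanishes identically near each of its zeros. Also, if $w$ has a strict sign in an open half ball and vanishes at the center, then its gradient there is not zero (Hopf's lemma). For vertical graphs the equation has no term of order zero, so $w$ is constant near any local maximum.

\smallskip

\noindent{\em Continuation.} Two complete connected immersed minimal hypersurfaces with an open piece in common have the same image. Indeed, they are real analytic \cite{Morrey}, so their geodesics issuing from a point of the common piece are the same curves of $\h^n\times\R$. By completeness these curves cover both hypersurfaces.

\smallskip

The next definition spells out the assumption of \cite{NST}, namely two ends, each one a vertical graph with a copy of $\pain\h^n$ as asymptotic boundary.

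\begin{definition}
An immersion $X:M\to\h^n\times\R$ has {\em two flat graphical ends} if, outside a compact subset, $M$ consists of the vertical graphs of two functions $u_+,u_-$, defined outside a ball of $\h^n$ and tending at infinity to constants $h_+\geq h_-$.
\end{definition}

Let $M$ be complete, connected and minimal, with two flat graphical ends. The function $t$ is harmonic on $M$. It is not constant, for otherwise $M$ would cover a slice and would have only one end. Therefore $h_-<t<h_+$ on $M$, and the part of $M$ between any two levels in $(h_-,h_+)$ is compact.

Fix $b\in(h_-,h_+)$ larger than the height of every point of $M$ that is not interior to the upper end. Set $v=\max(u_+,b)$ outside the ball and $v=b$ inside. Then $v$ is continuous on $\h^n$ and tends to $h_+$ at infinity. The part of $M$ above height $b$ is the graph of $v$ over $\{v>b\}$, covered once.

Consider any halfspace model $\h^n=\{x_n>0\}$, with the metric $x_n^{-2}\sum dx_i^2$. For $\lambda\in\R$, let $P_\lambda$ be the vertical hyperplane $\{x_1=\lambda\}$. The reflection in $P_\lambda$ is the Euclidean one, $\rho_\lambda:x_1\mapsto2\lambda-x_1$, and we let it act on $\h^n$ as well.

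\begin{lemma}\label{L.symmetry}
For $M$ as above, there is $\lambda\in\R$ such that $X(M)$ is invariant under $\rho_\lambda$.
\end{lemma}

\begin{proof}
Assume the contrary. By continuation,
\begin{equation}\label{E.no}
\text{for no $\lambda$ do $X$ and $\rho_\lambda\circ X$ have an open piece in common.}
\end{equation}
Call {\em $\lambda$-chord} a pair of distinct points $p,q\in M$ with $X(q)=\rho_\lambda X(p)$. Thus $p$ and $q$ lie on a line parallel to the $x_1$-axis, and their midpoint has $x_1=\lambda$. We allow $X(p)=X(q)$. Set
\[
\Lambda=\{\lambda\in\R\mid\text{there is a $\lambda$-chord}\}.
\]
This set is not empty. Indeed, take a line parallel to the $x_1$-axis through a point where $v=b$. On it, $v$ takes each value in $(b,h_+)$ on both sides of that point.

\smallskip

\noindent{\em Claim 1. The set $\Lambda$ is open.}

\smallskip

Let $(p,q)$ be a $\lambda$-chord. Take small disjoint connected neighborhoods $U$ of $p$ and $V$ of $q$ in $M$. We can arrange that $X(V)$ is the zero set of a submersion $\phi$, whose domain contains $\rho_\mu X(U)$ for all $\mu$ near $\lambda$. The function $\phi\circ\rho_\lambda\circ X$ vanishes at $p$. By the maximum principle and \eqref{E.no}, it takes both signs on $U$. So does $\phi\circ\rho_\mu\circ X$ for $\mu$ near $\lambda$. The latter function therefore has a zero in $U$, which forms a $\mu$-chord with a point of $V$.

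\smallskip

\noindent{\em Claim 2. If $\lambda_k\to\lambda$ and a compact subset of $M$ contains a $\lambda_k$-chord for each $k$, then $\lambda\in\Lambda$.}

\smallskip

A subsequence of these chords converges to a pair $(p,q)$ with $X(q)=\rho_\lambda X(p)$. If $p\neq q$ we are done. If $p=q$, then $X(p)\in P_\lambda$, and the projection along the $x_1$-axis is not injective on any neighborhood of $p$. So $\partial/\partial x_1$ is tangent to $M$ at $p$.

Write a neighborhood of $p$ as the Euclidean graph of a function $f$ over a ball $B$, centered at $X(p)$, of the tangent hyperplane. Then $\rho_\lambda$ preserves $B$, and the mirror image of this graph is the graph of $f\circ\rho_\lambda$. The difference $w=f\circ\rho_\lambda-f$ vanishes at the center, together with its gradient. By Hopf's lemma, $w$ cannot have a strict sign in the half ball $B\cap\{x_1>\lambda\}$, so it vanishes at some point $z$ there. The points of $M$ over $z$ and $\rho_\lambda z$ form a $\lambda$-chord.

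\smallskip

\noindent{\em Claim 3. Fix $b'\in(b,h_+)$. If there is a $\lambda$-chord of height greater than $b$, then there is a $\mu$-chord of height in $(b,b')$ with $\mu>\lambda$.}

\smallskip

Set
\[
w=v\circ\rho_\lambda-v,\qquad G=\{z\in\h^n\mid x_1(z)>\lambda,\ v(\rho_\lambda z)>b\}.
\]
The given chord provides a point $z_0\in G$ with $w(z_0)=0$. Moreover $w\to0$ at infinity. On $\partial G$ we have $w\leq0$, because there either $\rho_\lambda z=z$ or $v(\rho_\lambda z)=b\leq v(z)$.

Suppose that $v>b$ throughout $G$. Then the graphs of $v$ and $v\circ\rho_\lambda$ over $G$ are both minimal. A positive supremum of $w$ on $G$ would be attained on a compact subset of $G$. By the maximum principle this subset would also be open, which is impossible. Hence $w\leq0$ in $G$, and so $w\equiv0$ near $z_0$. This contradicts \eqref{E.no}.

Consequently $v(z)=b<v(\rho_\lambda z)$ for some $z\in G$. Choose $\tau$ with $b<\tau<\min\{b',v(\rho_\lambda z)\}$ and follow the Euclidean line from $\rho_\lambda z$ through $z$. The function $v$ takes the value $\tau$ between $\rho_\lambda z$ and $z$, and again beyond $z$, since it tends to $h_+$. These two points give a chord of height $\tau$. They have larger $x_1$-coordinates than $\rho_\lambda z$ and $z$ respectively, so their midpoint has $x_1>\lambda$. This proves Claim 3.

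\smallskip

Changing $t$ into $-t$, we get the same statement for the lower end. Hence $\sup\Lambda$ is approached by chords lying between two fixed levels in $(h_-,h_+)$, that is, in a compact subset of $M$. So $\sup\Lambda$ is finite and, by Claim 2, it belongs to $\Lambda$. This contradicts Claim 1.
\end{proof}

\begin{theo}[\cite{NST}]\label{T.catenoid}
For every $n\geq2$, a complete connected minimal immersion $X:M^n\to\h^n\times\R$ with two flat graphical ends is an embedding onto a catenoid.
\end{theo}

\begin{proof}
The section of $X(M)$ at height $b$ is a nonempty compact subset of $\h^n$. It lies in a unique closed ball of least radius \cite[Proposition II.2.7]{BH}. Let $o$ be the center of this ball.

Given a vertical hyperplane $P$ containing $\{o\}\times\R$, choose a halfspace model in which $P=P_0$. By Lemma \ref{L.symmetry}, some $\rho_\lambda$ preserves $X(M)$. It preserves the section, so it fixes $o$, and therefore $\lambda=0$. Thus $X(M)$ is symmetric about every such $P$, and $v$ is a function of the distance $r$ to $o$.

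For large $r$, the minimal surface equation now says that
\[
\frac{v'\,\sinh^{n-1}r}{\sqrt{1+v'^2}}
\]
is constant. The constant is positive, because $v<h_+$ and $v\to h_+$. Calling it $\sinh^{n-1}a$ and solving for $v'$, we find the integrand of \eqref{E.catenoid}. So $M$ has an open piece in common with a catenoid $\mathcal C$, and $X(M)=\mathcal C$ by continuation. Finally, $X:M\to\mathcal C$ is a local isometry and $M$ is complete, so $X$ is a covering. It has one sheet above height $b$, hence it is a diffeomorphism.
\end{proof}

\section{A barrier for the vertical halfspaces of $\h^n\times\R$}

A {\em vertical halfspace} is one of the two open sides of a vertical hyperplane. The level sets of the function $F$ below are generated by the grim reaper curve, familiar from curve shortening flow.

\begin{theo}[\cite{NST}]\label{T.halfspace}
Let $P_+$ be a vertical halfspace with boundary $P$, and let $M$ be a connected minimal hypersurface properly immersed in $\h^n\times\R$. Suppose that the boundary of $M$, possibly empty, lies in $\overline{P_+}$, and that every point of $\pain M$ at finite height lies in $\pain P_+$. Then either $M\subset P$ or $M\setminus\partial M\subset P_+$.
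\end{theo}

\begin{proof}
It is enough to show that $M\subset\overline{P_+}$, since an interior point on $P$ then forces $M\subset P$ by the maximum principle.

Assume that some $p\in M$ lies outside $\overline{P_+}$. We may suppose that $t(p)=0$. Consider the vertical hyperplane that bisects orthogonally the shortest segment from $p$ to $P$. Let $s$ be the signed distance to it, with $\delta:=s(p)>0$. Choose $k>1/\tanh\delta$ and set
\[
F=s+k\log\cos(t/k),\qquad |t|<k\pi/2.
\]
The projections of $\{s\geq0\}$ and $P_+$ have disjoint closures in $\h^n\cup\pain\h^n$. By the assumptions, the part of $M$ where $s\geq0$ and $|t|\leq k\pi/2$ is therefore compact and misses $\partial M$. On this part $F\to-\infty$ as $|t|\to k\pi/2$, so $F$ attains a maximum at some point $q$. Since $s(q)\geq F(q)\geq F(p)=\delta$, the point $q$ is an interior local maximum of $F$ on $M$.

If $g$ is the ambient metric, we have
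\begin{gather*}
\nabla F=\partial_s-\tan(t/k)\,\partial_t,\\
\Hess F=\tanh s\,(g-ds^2-dt^2)-\frac{dt^2}{k\cos^2(t/k)}.
\end{gather*}
The space $T_qM$ is orthogonal to $\nabla F$. So it has an orthonormal basis made of $\sin(t/k)\,\partial_s+\cos(t/k)\,\partial_t$ and of $n-1$ vectors orthogonal to both $\partial_s$ and $\partial_t$. As $M$ is minimal, $\Delta_MF$ is the trace of $\Hess F$ on the tangent space. Hence
\[
0\geq\Delta_MF(q)=(n-1)\tanh s(q)-\frac1k\geq\tanh\delta-\frac1k>0,
\]
a contradiction.
\end{proof}

\end{document}
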